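\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{condM}{Condition M}
\newtheorem*{condV}{Condition V}
\newtheorem*{condRE}{Condition $\boldsymbol{RE(L)}$}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cc}{\bar c}
\newcommand{\Q}{\widehat Q}
\newcommand{\hb}{\widehat\beta}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\hT}{\widehat T}
\newcommand{\tT}{\widetilde T}
\newcommand{\hatm}{\widehat m}
\newcommand{\tm}{\widetilde m}
\newcommand{\tf}{\widetilde f}
\DeclareMathOperator{\supp}{support}
\DeclareMathOperator{\sign}{sign}

\title{Least squares after Lasso in high-dimensional\\ sparse models: a short proof}
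\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we give a short proof of the theorem of Belloni and
Chernozhukov on the prediction error of ordinary least squares (OLS) after
Lasso. Earlier proofs pass through the rate of convergence of Lasso. We show
that this step can be omitted. It is enough to know that the in-sample fit of
Lasso is never much worse than that of the oracle, which is true for every
response vector and every penalty level. One application of Markov's
inequality and a difference of squares then finish the proof. The resulting
bound implies the original one term by term. It involves no sparse
eigenvalues, does not require the penalty to dominate the score, and holds for
all penalty levels at once. The companion results on generic model selectors,
fitness-thresholded Lasso and the size of the selected model follow from the
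same inequalities.
\end{abstract}

\section{Introduction}

In this work, we revisit the two-step estimator that selects regressors by
Lasso \cite{T96} and then refits their coefficients by ordinary least squares.
There are $n$ observations and $p$ regressors, where $p$ may far exceed $n$.
The regression function $f$ is approximated, up to an error $c_s$, by a linear
combination $X\beta_0$ of the $s$ regressors in an unknown oracle model $T$.

Under restricted eigenvalue conditions, Lasso estimates $f$ at the rate
$\sigma\sqrt{s\log p/n}+c_s$; see \cite{BRT09,vdGB09}. Belloni and
Chernozhukov \cite{BC13} proved that the refitted estimator, OLS post-Lasso,
retains this rate even when Lasso misses part of $T$, and improves on it when
Lasso selects all of $T$ and few other regressors. Their main result
\cite[Theorem~5]{BC13} is a finite-sample inequality covering both situations.
Related bounds were obtained for heteroscedastic errors \cite{BCCH12}, scaled
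Lasso \cite{SZ12} and square-root Lasso \cite{BCW14}. Correlated designs and
other ways of refitting are studied in \cite{CHS19,L13,Liu26}.

In this article we derive \cite[Theorem~5]{BC13}, in a stronger form, from
three facts, each proved from scratch in a few lines. Let $\Q$ denote the mean
squared residual and $\lambda$ the penalty level.
\begin{enumerate}
\item[(a)] Whatever the data, Lasso satisfies $\Q(\hb)\le\Q(\beta_0)+b^2$,
where $b=\lambda\sqrt s/(2n\kappa(1))$ and $\kappa(1)$ is a restricted
eigenvalue (Lemma~\ref{lem:fit}).
\item[(b)] With high probability, the projection of the noise on $T$ and any
$m$ further regressors has norm at most $\omega(m)$, a quantity of order
$\sigma\sqrt{(m\log p+m+s)/n}$ (Lemma~\ref{lem:noise}).
\item[(c)] On that event, every $\beta$ with $m$ nonzero components outside
$T$ has prediction error at most
$c_s+2\omega(m)+(\Q(\beta)-\Q(\beta_0))_+^{1/2}$ (Theorem~\ref{thm:generic}).
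\end{enumerate}
Refitting cannot increase $\Q$. So for OLS post-Lasso the last term in (c) is
at most $b$, and it is zero when the selected model contains $T$. This is the
main result, Theorem~\ref{thm:main}.

The proof in \cite{BC13} has two substantial inputs. One is a maximal
inequality, obtained from covering numbers and the Samorodnitsky--Talagrand
inequality. The other is the rate of convergence of Lasso, which calls for a
second analysis of the noise, on the event that the penalty dominates the
score. The simplest other treatments known to us \cite{BCCH12,BCW14,SZ12}
replace the first input by a bound on projections of the noise, but keep the
second. The closest to ours is Theorem~3 of Sun and Zhang \cite{SZ12}. Our
contribution is to remove the second input too, by using (a) in its place.
Remark~\ref{rem:compare} explains why the bounds in those papers do not give
the theorem at full strength.

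The individual tools are not new. The idea of comparing in-sample fits, and
the observation that $\kappa(1)$ governs the comparison, are due to
\cite{BC13}. Fact (a) is the computation behind the sharp oracle inequalities
of Koltchinskii, Lounici and Tsybakov \cite{KLT11} and of \cite{SZ12}, run
with zero noise and with the response in the role of the regression function.
Fact (b) is a weighted chi-square bound of the kind standard in model
selection \cite{BM01}, and a version of it appears in \cite[Theorem~3]{SZ12}.
Fact (c) is a form of the usual basic inequality for least squares. Our
supplementary bound on the size of the selected model follows the approach of
\cite{SZ12,ZH08}.

We proceed as follows. Section~\ref{sec:setting} fixes the model and the
estimators. Section~\ref{sec:lasso} collects the properties of Lasso,
Section~\ref{sec:generic} treats an arbitrary model selector, and
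Section~\ref{sec:post} combines the two. The Appendix contains all proofs.
They use no result from the papers cited above.

\subsection*{Notation}
For $u,v\in\RR^n$, put $\langle u,v\rangle_n=u'v/n$ and
$\|u\|_n=\langle u,u\rangle_n^{1/2}$. In the notation of \cite{BC13},
$\|u\|_n$ is $\|u\|_{\mathbb P_n,2}$ and $\|X\delta\|_n$ is
$\|\delta\|_{2,n}$. On $\RR^p$ we use the Euclidean norm $\|\cdot\|$, the
norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$, and the number of nonzero
components $\|\cdot\|_0$. The vector $\delta_A$ agrees with $\delta$ on $A$
and vanishes elsewhere. We write $a_+=\max\{a,0\}$ and
$a\wedge a'=\min\{a,a'\}$. The symbol $\lesssim$ hides a constant independent
of $n$, and $a\lesssim_P a'$ means $a=O_P(a')$. We abbreviate ``with
probability tending to one'' to ``wp $\to1$''.

\section{Model, estimators, and conditions}\label{sec:setting}

\subsection{Model}
The setting is that of \cite{BC13}, written in matrix form.

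\begin{condM}
We observe $y=f+\epsilon$, where $f\in\RR^n$ is nonrandom and
$\epsilon\sim N(0,\sigma^2I_n)$ with $\sigma>0$. The $n\times p$ design matrix
$X$ is nonrandom, and its columns satisfy $\|X_j\|_n=1$.
\end{condM}

Fix a nonrandom $\beta_0\in\RR^p$, and set
\[
T=\supp(\beta_0),\qquad s=|T|,\qquad c_s=\|f-X\beta_0\|_n .
\]
In \cite{BC13}, $\beta_0$ is the oracle value, a sparsest minimizer of
$\|f-X\beta\|_n^2+\sigma^2\|\beta\|_0/n$. Our arguments apply to that choice
and to any other. Let $\Q(\beta)=\|y-X\beta\|_n^2$. Expanding the squares
shows that, for every $\beta$,
\begin{equation}\label{eq:identity}
\Q(\beta)-\Q(\beta_0)
=\|X\beta-f\|_n^2-c_s^2-2\langle\epsilon,X(\beta-\beta_0)\rangle_n .
\end{equation}

\subsection{Lasso and post-model selection estimators}
For a penalty level $\lambda\ge0$, the Lasso estimator is
\[
\hb\in\arg\min_{\beta\in\RR^p}\ \Q(\beta)+\frac\lambda n\|\beta\|_1 ,
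\]
and we put $\hT=\supp(\hb)$ and $\hatm=|\hT\setminus T|$. As in \cite{BC13},
ties are resolved in favor of a smallest support. This convention is needed
only in Theorem~\ref{thm:sparsity}.

Given a model $\tT\subseteq\{1,\dots,p\}$, which may depend on the data, let
\[
\tb\in\arg\min\{\Q(\beta):\supp(\beta)\subseteq\tT\},\qquad
\tf=X\tb,\qquad \tm=|\tT\setminus T| .
\]
\emph{OLS post-Lasso} takes $\tT=\hT$. \emph{OLS post-fit Lasso} takes the
smallest model of the form $\{j:|\hb_j|>t\}$, $t\ge0$, for which
$\Q(\tb)-\Q(\hb)\le\gamma$, where $\gamma\le0$ is chosen so that such a model
exists. Both estimators satisfy
\begin{equation}\label{eq:refit}
\Q(\tb)\le\Q(\hb),
\end{equation}
that is, they are refittings in the sense of \cite{CHS19}.

\subsection{Choice of the penalty level}
Our main theorem allows any $\lambda$. The corollaries concern the data-driven
choice of \cite{BC13}. Let $S=2X'\epsilon/n$ be the score, fix constants
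$c'>c>1$, and write $\cc=(c+1)/(c-1)$. For $\alpha\in(0,1)$, let
$\Lambda(1-\alpha|X)$ be the $(1-\alpha)$ quantile of $n\|S\|_\infty/\sigma$.
The data-driven penalty level is
\begin{equation}\label{eq:lambda}
\lambda=c'\,\widehat\sigma\,\Lambda(1-\alpha|X),
\end{equation}
where the estimate $\widehat\sigma$ is subject to the following condition.

\begin{condV}
There are numbers $0<\ell\le1\le u$ and $0\le\tau<1$, which may vary with $n$,
such that $\mathrm P(\ell\le\widehat\sigma/\sigma\le u)\ge1-\tau$.
\end{condV}

\subsection{Conditions on the design}
The main theorem needs only the case $L=1$ of the next condition.

\begin{condRE}
For the given $L>0$,
\[
\kappa(L):=\min_{\|\delta_{T^c}\|_1\le L\|\delta_T\|_1,\ \delta\ne0}
\frac{\sqrt s\,\|X\delta\|_n}{\|\delta_T\|_1}>0 ,
\]
with $\kappa(L)=\infty$ if $s=0$.
\end{condRE}

Under this condition,
\begin{equation}\label{eq:RE}
L\|\delta_T\|_1-\|\delta_{T^c}\|_1\le\frac{L\sqrt s}{\kappa(L)}\|X\delta\|_n
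\qquad\text{for all }\delta\in\RR^p ,
\end{equation}
because a vector $\delta$ that makes the left side positive is feasible in the
definition of $\kappa(L)$. Also $\kappa(1)\ge\kappa(\cc)$, so $RE(\cc)$
implies $RE(1)$.

To state the results of \cite{BC13}, we need the restricted sparse
eigenvalues. Let $\phi(m)$ and $\widetilde\kappa(m)^2$ be the maximum and the
minimum of $\|X\delta\|_n^2/\|\delta\|^2$ over $\delta\ne0$ with
$\|\delta_{T^c}\|_0\le m$. (Both are set to $1$ if $s=m=0$.) Condition
$RSE(m)$ asks that $\widetilde\kappa(m)>0$. The only property of the condition
number $\mu(m)=\sqrt{\phi(m)}/\widetilde\kappa(m)$ that we use is
$\mu(m)\ge1$.

\section{Results on Lasso as a model selector}\label{sec:lasso}

\subsection{Goodness-of-fit properties of Lasso}
The main theorem uses nothing about Lasso beyond the following deterministic
lemma.

\begin{lemma}[In-sample fit of Lasso]\label{lem:fit}
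Assume $RE(1)$. For every $y\in\RR^n$ and every $\lambda\ge0$,
\[
\Q(\hb)-\Q(\beta_0)\le b^2,\qquad\text{where }
b:=\frac{\lambda\sqrt s}{2n\kappa(1)} .
\]
\end{lemma}

In \cite{BC13}, the same difference is bounded by
$2b\|X(\hb-\beta_0)\|_n$, and this is where the rate of Lasso enters. The
first-order conditions supply the additional term $-\|X(\hb-\beta_0)\|_n^2$.
Since $2bd-d^2\le b^2$ for every $d$, the size of $\|X(\hb-\beta_0)\|_n$ no
longer matters.

\subsection{Size of the model selected by Lasso}
The next result is not needed for the main theorem. We use it only to obtain
the asymptotic rates in Corollary~\ref{cor:rates}.

\begin{theorem}[Sparsity bound for Lasso]\label{thm:sparsity}
Assume Conditions M and $RE(\cc)$, let $\lambda>0$, and put
\[
H=\left[\frac{\cc\sqrt s}{\kappa(\cc)}+(\cc+1)\frac{nc_s}{\lambda}\right]^2 .
\]
If $\lambda\ge cn\|S\|_\infty$, then $k\le H\phi(k)$ for $k=0,1,\dots,\hatm$.
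Moreover, $\hatm\le H\phi(m\wedge n)$ for every $m\in\mathbb N$ with
$m>H\phi(m\wedge n)$.
\end{theorem}

This contains \cite[Theorem~3]{BC13}, which asserts that
$\hatm\le sL_n\phi(m\wedge n)$ whenever $m>2sL_n\phi(m\wedge n)$, where
$sL_n=[2\cc\sqrt s/\kappa(\cc)+3(\cc+1)nc_s/\lambda]^2\ge4H$.

\section{Performance of least squares after a generic model selector}
\label{sec:generic}

For $A\subseteq\{1,\dots,p\}$, let $P_A$ be the orthogonal projection of
$\RR^n$ on the span of $\{X_j:j\in A\}$. Fix $\eta\in(0,1)$, and define the
increasing function
\[
\omega(m)=2\sigma\sqrt{\frac{m\log p+(m+s)\log(4/\eta)}{n}} .
\]
The following theorem says that a sparse vector that fits the sample well also
predicts well.

\begin{theorem}[Prediction error in terms of sparsity and fit]
\label{thm:generic}
Assume Condition M. With probability at least $1-\eta$, every
$\beta\in\RR^p$ satisfies
\[
\|X\beta-f\|_n\le c_s+2\omega(\|\beta_{T^c}\|_0)
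+\sqrt{\bigl(\Q(\beta)-\Q(\beta_0)\bigr)_+}\,.
\]
\end{theorem}

The event in question is the one in part (1) of the next lemma. Part (2) is
used only for the last bound in Corollary~\ref{cor:generic}.

\begin{lemma}[Control of the projected noise]\label{lem:noise}
Assume Condition M. Each of the following holds with probability at least
$1-\eta$:
\begin{enumerate}
\item[(1)] $\|P_A\epsilon\|_n\le\omega(|A\setminus T|)$ for all
$A\supseteq T$;
\item[(2)] $\|P_A\epsilon\|_n\le\omega_0(|A|)$ for all $A\subseteq T$, where
$\omega_0(k)=2\sigma\sqrt{\{\log\binom sk+k\log(8/\eta)\}/n}$.
\end{enumerate}
\end{lemma}

The law of $\|P_A\epsilon\|_n$ depends on the design only through the rank of
$P_A$. This is why no condition number appears.

\begin{corollary}[Performance of OLS after a generic model selector]
\label{cor:generic}
Assume Condition M. In this statement only, let $\hb$ be an arbitrary
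estimator, with support $\hT$ and $\hatm=|\hT\setminus T|$. Take $\tT=\hT$,
and put $B_n=\Q(\hb)-\Q(\beta_0)$, $C_n=\Q(\beta_{0\hT})-\Q(\beta_0)$ and
$\widehat k=|T\setminus\hT|$. With probability at least $1-2\eta$,
\begin{align*}
\|\tf-f\|_n&\le2\omega(\hatm)+c_s+\sqrt{(B_n)_+\wedge(C_n)_+}\,,\\
B_n&\le\|X(\hb-\beta_0)\|_n^2+2[\omega(\hatm)+c_s]\,\|X(\hb-\beta_0)\|_n,\\
C_n&\le\|X\beta_{0\hT^c}\|_n^2
+2[\omega_0(\widehat k)+c_s]\,\|X\beta_{0\hT^c}\|_n .
\end{align*}
\end{corollary}

The last right side vanishes when $T\subseteq\hT$. Since
$\log(\ee\mu(m))\ge1$, the choice $\eta=\varepsilon/2$ gives all three bounds
of \cite[Theorem~4]{BC13}, with $K_\varepsilon=4\sqrt{\log(16/\varepsilon)}$.

\section{Performance of least squares after Lasso}\label{sec:post}

\subsection{Finite-sample performance}
Combining Lemma~\ref{lem:fit} and Theorem~\ref{thm:generic} gives the main
result.

\begin{theorem}[Performance of OLS post-Lasso and OLS post-fit Lasso]
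\label{thm:main}
Assume Conditions M and $RE(1)$, and let $\eta\in(0,1)$. With probability at
least $1-\eta$, simultaneously for all $\lambda\ge0$ and all models $\tT$
satisfying \eqref{eq:refit},
\[
\|\tf-f\|_n\le4\sigma\sqrt{\frac{\tm\log p+(\tm+s)\log(4/\eta)}{n}}
+c_s+1\{T\not\subseteq\tT\}\,\frac{\lambda\sqrt s}{2n\kappa(1)} .
\]
\end{theorem}

Because the event does not depend on $\lambda$, the penalty level may be
chosen from the data in any way, for example by cross-validation. A level that
is too small is paid for through $\tm$. Domination of the score is thus needed
only to bound $\tm$ in advance, as in Theorem~\ref{thm:sparsity}.

Weakening each term gives the bounds in their original form.

\begin{corollary}[The bounds of Belloni and Chernozhukov]\label{cor:BC}
Assume Conditions M, $RE(\cc)$ and $RSE(\tm)$, and let $\tb$ be OLS post-Lasso
or OLS post-fit Lasso. Put $K_\eta=4\sqrt{\log(4/\eta)}$. With probability at
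least $1-\eta$,
\begin{equation}\label{eq:BC1}
\begin{split}
\|\tf-f\|_n\le{}&K_\eta\sigma
\sqrt{\frac{\tm\log p+(\tm+s)\log(\ee\mu(\tm))}{n}}+3c_s\\
&+1\{T\not\subseteq\tT\}\sqrt{\frac{\lambda\sqrt s}{n\kappa(1)}
\left(\frac{(1+c)\lambda\sqrt s}{cn\kappa(1)}+2c_s\right)} .
\end{split}
\end{equation}
Assume further that Condition V holds and that $\lambda$ is given by
\eqref{eq:lambda}, with $\log(1/\alpha)\lesssim\log p$ and $u/\ell\lesssim1$.
Then, for a constant $K'$ independent of $n$, with probability at least
$1-\eta-\tau$,
\begin{equation}\label{eq:BC2}
\begin{split}
\|\tf-f\|_n\le{}&3c_s+K'\sigma\left[\sqrt{\frac{\tm\log(p\ee\mu(\tm))}{n}}
+\sqrt{\frac{s\log(\ee\mu(\tm))}{n}}\,\right]\\
&+1\{T\not\subseteq\tT\}\left[\frac{K'\sigma}{\kappa(1)}
\sqrt{\frac{s\log p}{n}}+c_s\right].
\end{split}
\end{equation}
\end{corollary}

For OLS post-Lasso, \eqref{eq:BC1} and \eqref{eq:BC2} are the two assertions
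of \cite[Theorem~5]{BC13}. For OLS post-fit Lasso, they are those of
\cite[Theorem~6]{BC13}. There it is also assumed that
$\lambda\ge cn\|S\|_\infty$ with probability at least $1-\alpha$, and both
confidence levels are lower by $\alpha$.

\begin{remark}[Comparison with earlier projection bounds]\label{rem:compare}
The noise terms in \cite{BCCH12} and \cite[Theorem~4]{BCW14} have a minimal
sparse eigenvalue in the denominator, whereas \eqref{eq:BC1} depends on it
only logarithmically. The prediction bound in \cite[Theorem~3]{SZ12} avoids
this loss, but it is stated for an exactly linear model and has no indicator
$1\{T\not\subseteq\tT\}$. All three insert a rate for the first-step
estimator. For Lasso, the standard rate involves $\kappa(\cc)$, and inserting
it does not give \eqref{eq:BC1}, since $\kappa(\cc)$ is not bounded below in
terms of $\kappa(1)$. To see this, take $p=3$ and $T=\{1\}$. Choose $X_2,X_3$
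with $\rho=\|X_2+X_3\|_n\in[2/\cc,2)$, and let $X_1=(X_2+X_3)/\rho$. The
kernel of $X$ is spanned by $(\rho,-1,-1)'$, so $\kappa(\cc)=0<\kappa(1)$.
\end{remark}

\begin{remark}[Sharpness of the last term]
The factor $1/2$ in Theorem~\ref{thm:main} cannot be lowered. Let
$X'X/n=I_p$ and $s\ge1$, so that $\kappa(1)=1$ and Lasso soft-thresholds
$X'y/n$ at $\lambda/(2n)$. Fix $\lambda>0$ and $\theta\in(0,1)$, and let
$f=X\beta_0$, where each nonzero component of $\beta_0$ equals
$\theta\lambda/(2n)$. As $\sigma\to0$, the probability that $\hT$ is empty
tends to one. On that event the error of OLS post-Lasso is
$\theta\lambda\sqrt s/(2n)$, while the bound tends to $\lambda\sqrt s/(2n)$.
\end{remark}

\subsection{Asymptotic performance}
Together with Theorem~\ref{thm:sparsity}, the main result yields the rates in
\cite[Corollaries~2 and~3]{BC13}, without their assumption that the condition
number is bounded.

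\begin{corollary}[Rates for OLS post-Lasso and OLS post-fit Lasso]
\label{cor:rates}
Assume Conditions M and V, let $\lambda$ be given by \eqref{eq:lambda}, and
suppose that $\lambda\ge cn\|S\|_\infty$ wp $\to1$. Suppose also that
\begin{gather*}
c_s^2\lesssim\sigma^2s/n,\qquad \phi(\hatm)\lesssim_P1,\qquad
\kappa(\cc)\gtrsim1,\\
\log(1/\alpha)\lesssim\log p,\qquad u/\ell\lesssim1,\qquad \alpha+\tau\to0 .
\end{gather*}
Then both estimators satisfy
\[
\|\tf-f\|_n\lesssim_P
\begin{cases}
\sigma\sqrt{s\log p/n}+c_s & \text{in all cases},\\[2pt]
\sigma\sqrt{o(s)\log p/n}+\sigma\sqrt{s/n}+c_s
 & \text{if $\tm=o_P(s)$ and $T\subseteq\tT$ wp $\to1$},\\[2pt]
\sigma\sqrt{s/n}+c_s & \text{if $\tT=T$ wp $\to1$}.
\end{cases}
\]
\end{corollary}

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}

The complete proof of the main result consists of the proofs of
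Lemma~\ref{lem:fit}, Lemma~\ref{lem:noise}(1), Theorem~\ref{thm:generic} and
Theorem~\ref{thm:main}.

\subsection{Proofs for Section~\ref{sec:lasso}}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
Let $\delta=\hb-\beta_0$, $d=\|X\delta\|_n$ and $v=2X'(y-X\hb)$. The
first-order conditions for Lasso state that $|v_j|\le\lambda$ and
$v_j\hb_j=\lambda|\hb_j|$ for all $j$. Since $\delta_j=\hb_j$ for $j\notin T$,
they give $-v'\delta\le\lambda(\|\delta_T\|_1-\|\delta_{T^c}\|_1)$. Expanding
the squared norm of $y-X\beta_0=(y-X\hb)+X\delta$, we obtain
\begin{equation}\label{eq:kkt}
\Q(\hb)-\Q(\beta_0)=-\frac{v'\delta}{n}-d^2
\le\frac\lambda n\bigl(\|\delta_T\|_1-\|\delta_{T^c}\|_1\bigr)-d^2 .
\end{equation}
By \eqref{eq:RE} with $L=1$, the right side is at most $2bd-d^2\le b^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparsity}]
Keep the notation above, and let $\lambda_c=(1-1/c)\lambda=2\lambda/(\cc+1)$.
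By assumption,
$2\langle\epsilon,X\delta\rangle_n=S'\delta\le\lambda\|\delta\|_1/(cn)$. Hence
\eqref{eq:identity}, \eqref{eq:kkt} and \eqref{eq:RE} with $L=\cc$ give
\[
\|X\hb-f\|_n^2-c_s^2
\le\frac{\lambda_c}{n}\bigl(\cc\|\delta_T\|_1-\|\delta_{T^c}\|_1\bigr)-d^2
\le\frac{\lambda_c\cc\sqrt s}{n\kappa(\cc)}\,d-d^2
\le\left(\frac{\lambda_c\cc\sqrt s}{2n\kappa(\cc)}\right)^2 .
\]
Therefore
$2n\|X\hb-f\|_n\le2nc_s+\lambda_c\cc\sqrt s/\kappa(\cc)=\lambda_c\sqrt H$.

Take $A\subseteq\hT\setminus T$ with $|A|=k$, and let $g=\sign(\hb)_A$, so
that $\|Xg\|_n^2\le k\phi(k)$. Since $v=nS+2X'(f-X\hb)$,
\[
k\lambda=v'g\le k\lambda/c+2n\|Xg\|_n\|X\hb-f\|_n
\le k\lambda/c+\lambda_c\sqrt{k\phi(k)H}.
\]
This rearranges to $k\le H\phi(k)$, which is the first claim.

Next, $\hatm\le n$. Otherwise $Xh=0$ for some $h\ne0$ supported in $\hT$, and
then $\lambda\sign(\hb)'h=v'h=0$. Moving $\hb$ along $h$ or $-h$ until a
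component first vanishes would change neither $X\hb$ nor $\|\hb\|_1$, contrary
to the minimality of $\hT$. Now let $m>H\phi(m\wedge n)$. If $m\le\hatm$, then
$m\wedge n=m$, and the first claim fails at $k=m$. So $\hatm\le m\wedge n$,
and $\hatm\le H\phi(\hatm)\le H\phi(m\wedge n)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:generic}}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Work on the event of Lemma~\ref{lem:noise}(1). Let $R=\|X\beta-f\|_n$ and
$\omega=\omega(\|\beta_{T^c}\|_0)$. The vector $X(\beta-\beta_0)$ lies in the
range of $P_{T\cup\supp(\beta)}$ and has norm at most $R+c_s$. By
\eqref{eq:identity} and the Cauchy--Schwarz inequality,
\[
\Q(\beta)-\Q(\beta_0)\ge R^2-c_s^2-2\omega(R+c_s)=(R+c_s)(R-c_s-2\omega).
\]
If $R-c_s-2\omega\le0$, there is nothing to prove. Otherwise the right side is
at least $(R-c_s-2\omega)^2$, and we take square roots.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
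(1) The variable $Z_A=n\|P_A\epsilon\|_n^2/\sigma^2$ is chi-square with at
most $|A|$ degrees of freedom, so $\Ep\exp(Z_A/4)\le2^{|A|/2}$. Give each
$A\supseteq T$ the weight $w_A=p^{-|A\setminus T|}$. Then
\[
\Ep\sum_Aw_A2^{-|A|/2}\exp(Z_A/4)\le\sum_Aw_A=(1+1/p)^{p-s}\le\ee .
\]
By Markov's inequality, with probability at least $1-\eta$ the sum under the
expectation is at most $\ee/\eta$, and hence so is each of its terms. Taking
logarithms and using $\sqrt2\,\ee<4$, we get, for every nonempty $A$ in the
sum,
\[
Z_A/4\le\log(1/w_A)+|A|\log\sqrt2+\log(\ee/\eta)
\le\log(1/w_A)+|A|\log(4/\eta).
\]
This is the claimed bound. For empty $A$ the projection is zero.

(2) Repeat the argument over $A\subseteq T$ with
$w_A=2^{-|A|}\binom{s}{|A|}^{-1}$. These weights sum to less than $2$, and so
to less than $\ee$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Work on both events of Lemma~\ref{lem:noise}. The vectors $\hb$ and
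$\beta_{0\hT}$ are supported in $\hT$, so
$\Q(\tb)-\Q(\beta_0)\le B_n\wedge C_n$. Theorem~\ref{thm:generic} then gives
the first bound. For $\delta$ supported in a set $A$,
\[
\Q(\beta_0+\delta)-\Q(\beta_0)
=\|X\delta\|_n^2-2\langle\epsilon+f-X\beta_0,X\delta\rangle_n
\le\|X\delta\|_n^2+2(\|P_A\epsilon\|_n+c_s)\|X\delta\|_n .
\]
For the second bound, take $\delta=\hb-\beta_0$ and $A=T\cup\hT$. For the
third, take $\delta=-\beta_{0\hT^c}$ and $A=T\setminus\hT$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:post}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T\subseteq\tT$, then $\Q(\tb)\le\Q(\beta_0)$ by the definition of $\tb$.
Otherwise, $\Q(\tb)\le\Q(\hb)\le\Q(\beta_0)+b^2$ by \eqref{eq:refit} and
Lemma~\ref{lem:fit}. Apply Theorem~\ref{thm:generic} to $\beta=\tb$, for which
$\|\beta_{T^c}\|_0\le\tm$. The event in that theorem involves neither
$\lambda$ nor $\tT$.
\end{proof}

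\begin{proof}[Proof of Corollary~\ref{cor:BC}]
Theorem~\ref{thm:main} applies because $RE(\cc)$ implies $RE(1)$. As
$\log(4/\eta)\ge1$, its first term satisfies
\begin{equation}\label{eq:omega}
2\omega(\tm)\le K_\eta\sigma\sqrt{\frac{\tm\log p+\tm+s}{n}}
\le K_\eta\sigma\left[\sqrt{\frac{\tm\log(p\ee)}{n}}+\sqrt{\frac sn}\,\right].
\end{equation}
Now \eqref{eq:BC1} follows, since $\mu(\tm)\ge1$ and the last square root in
\eqref{eq:BC1} is at least $2b$.

Each $nS_j/\sigma$ is $N(0,4n)$, so
$\mathrm P(n\|S\|_\infty/\sigma>t)\le2p\exp(-t^2/(8n))$ for $t>0$. Thus
$\Lambda(1-\alpha|X)\le2\sqrt{2n\log(2p/\alpha)}$. The assumption
$\log(1/\alpha)\lesssim\log p$ forces $p\ge2$, and $u\le u/\ell\lesssim1$. So
on the event in Condition V,
\begin{equation}\label{eq:b}
b\le\frac{c'u\sigma}{\kappa(1)}\sqrt{\frac{2s\log(2p/\alpha)}{n}}
\lesssim\frac{\sigma}{\kappa(1)}\sqrt{\frac{s\log p}{n}} .
\end{equation}
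Inserting \eqref{eq:omega} and \eqref{eq:b} in Theorem~\ref{thm:main} gives
\eqref{eq:BC2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Once $\alpha\le1/2$, the quantile $\Lambda(1-\alpha|X)$ is at least the median
of $|N(0,4n)|$, which exceeds $\sqrt n$. Also $\ell\ge\ell/u\gtrsim1$. Hence,
wp $\to1$, we have $\lambda\gtrsim\sigma\sqrt n$, so that
$nc_s/\lambda\lesssim\sqrt s$ and $H\lesssim s$. Theorem~\ref{thm:sparsity}
gives $\tm\le\hatm\le H\phi(\hatm)\lesssim_Ps$. By Theorem~\ref{thm:main},
\eqref{eq:omega}, \eqref{eq:b} and $\kappa(1)\ge\kappa(\cc)\gtrsim1$,
\[
\|\tf-f\|_n\lesssim_P\sigma\sqrt{\frac{\tm\log p}{n}}+\sigma\sqrt{\frac sn}
+c_s+1\{T\not\subseteq\tT\}\,\sigma\sqrt{\frac{s\log p}{n}} ,
\]
and the three cases follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCH12}
Belloni, A., Chen, D., Chernozhukov, V. and Hansen, C. (2012).
Sparse models and methods for optimal instruments with an application to
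eminent domain. \emph{Econometrica} \textbf{80} 2369--2429.

\bibitem{BC13}
Belloni, A. and Chernozhukov, V. (2013).
Least squares after model selection in high-dimensional sparse models.
\emph{Bernoulli} \textbf{19} 521--547. arXiv:1001.0188.

\bibitem{BCW14}
Belloni, A., Chernozhukov, V. and Wang, L. (2014).
Pivotal estimation via square-root Lasso in nonparametric regression.
\emph{Ann. Statist.} \textbf{42} 757--788.

\bibitem{BRT09}
Bickel, P.J., Ritov, Y. and Tsybakov, A.B. (2009).
Simultaneous analysis of Lasso and Dantzig selector.
\emph{Ann. Statist.} \textbf{37} 1705--1732.

\bibitem{BM01}
Birg\'e, L. and Massart, P. (2001).
Gaussian model selection. \emph{J. Eur. Math. Soc.} \textbf{3} 203--268.

\bibitem{CHS19}
Chzhen, E., Hebiri, M. and Salmon, J. (2019).
On Lasso refitting strategies. \emph{Bernoulli} \textbf{25} 3175--3200.

\bibitem{KLT11}
Koltchinskii, V., Lounici, K. and Tsybakov, A.B. (2011).
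Nuclear-norm penalization and optimal rates for noisy low-rank matrix
completion. \emph{Ann. Statist.} \textbf{39} 2302--2329.

\bibitem{L13}
Lederer, J. (2013).
Trust, but verify: benefits and pitfalls of least-squares refitting in high
dimensions. arXiv:1306.0113.

\bibitem{Liu26}
Liu, G. (2026).
Prediction suboptimality of the Lasso in sparse linear regression.
arXiv:2601.10100.

\bibitem{SZ12}
Sun, T. and Zhang, C.-H. (2012).
Scaled sparse linear regression. \emph{Biometrika} \textbf{99} 879--898.
arXiv:1104.4595.

\bibitem{T96}
Tibshirani, R. (1996).
Regression shrinkage and selection via the lasso.
\emph{J. Roy. Statist. Soc. Ser. B} \textbf{58} 267--288.

\bibitem{vdGB09}
van de Geer, S.A. and B\"uhlmann, P. (2009).
On the conditions used to prove oracle results for the Lasso.
\emph{Electron. J. Stat.} \textbf{3} 1360--1392.

\bibitem{ZH08}
Zhang, C.-H. and Huang, J. (2008).
The sparsity and bias of the Lasso selection in high-dimensional linear
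regression. \emph{Ann. Statist.} \textbf{36} 1567--1594.

\end{thebibliography}

\end{document}
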